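\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\En}{\mathcal{E}}

\title{Nearly-maximal solutions and Beurling-Carleson sets: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Ivrii and Nicolau describes, up to an endpoint, the deficiency measures of nearly-maximal solutions of $\Delta u = u^p \cdot \chi_{u>0}$ in terms of $\alpha$-Beurling-Carleson sets. We give a short and elementary proof. In one direction, the Beurling-Carleson sets are read off from the solution: they are the sets where the components of $\{u<0\}$ touch the unit circle. In the other direction, we write down an explicit supersolution. Roberts decompositions, conformal maps and angular derivatives are not needed.

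We also prove the two companion theorems of Ivrii and Nicolau on singular inner functions, without a corona decomposition.
\end{abstract}

\section{Introduction}

Let $E$ be a closed null set on the unit circle $\T$ and let $\{J\}$ be the arcs which make up its complement. One calls $E$ a {\em Beurling-Carleson set} if $\sum |J| \log \frac{1}{|J|} < \infty$, and an {\em $\alpha$-Beurling-Carleson set}, $0<\alpha<1$, if
$$
\sum_J |J|^\alpha < \infty.
$$
Conditions of this kind originate in the work of A.~Beurling \cite{beurling} and L.~Carleson \cite{carleson} on boundary zeros of analytic functions. In \cite{IN}, O.~Ivrii and A.~Nicolau connected them with a semi-linear equation and with derivatives of singular inner functions. Our main purpose is to give a simple proof of their theorem on the semi-linear equation. Throughout the paper, measures on $\T$ are finite and positive.

\subsection{A semi-linear equation}

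Fix $p>1$, write $u_+ = \max(u,0)$ and consider the equation
\begin{equation}
\label{eq:PDE}
\Delta u = u_+^p \qquad \text{in } \D.
\end{equation}
It has a largest solution, which we denote by $U$. A solution $u$ is {\em nearly-maximal} if the integrals $\int_0^{2\pi} (U-u)(re^{i\theta})\,d\theta$ remain bounded as $r \to 1$. In this case, the measures $(U-u)(re^{i\theta})\,d\theta$ converge weakly to a measure on $\T$, known as the {\em deficiency measure} of $u$. In Section \ref{sec:main}, we prove \cite[Theorem 1.3]{IN}:

\begin{theorem}[Ivrii-Nicolau]
\label{main}
Set $\alpha = \frac{p-3}{p-1}$.

{\em (i)} Suppose $p>3$. Every deficiency measure is concentrated on a countable union of $\alpha$-Beurling-Carleson sets. If $\beta<\alpha$, then every measure concentrated on a countable union of $\beta$-Beurling-Carleson sets is a deficiency measure.

{\em (ii)} Suppose $1<p\le 3$. Then (\ref{eq:PDE}) has no nearly-maximal solutions other than $U$.
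\end{theorem}

The proof is organized around a single integral. We define the {\em energy} of a function $w \ge 0$ by
\begin{equation}
\label{eq:energy}
\En(w) = \int_\D \min(w,U) \, \frac{dA}{1-|z|}.
\end{equation}
If $u$ is nearly-maximal, then $\En(U-u)<\infty$ by Jensen's formula. For $p \le 3$, this forces $u=U$. For $p>3$, it limits the size of the region $\{u<0\}$, so that each of its components touches the circle in an $\alpha$-Beurling-Carleson set. These sets carry the deficiency measure. Conversely, if the Poisson integral of $\mu$ has finite energy, then a Green potential provides a barrier, which shows that $\mu$ is a deficiency measure.

\subsection{Singular inner functions}

A singular measure $\mu$ on $\T$ defines the inner function
$$
S_\mu(z) = \exp \biggl( - \int_{\T} \frac{\zeta+z}{\zeta-z} \, d\mu(\zeta) \biggr).
$$
For $q \ge 0$, consider the area condition
\begin{equation}
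\tag{$A_q$}
\int_{\{|S_\mu|<c\}} \frac{dA(z)}{(1-|z|)^{1+q}} < \infty, \qquad \text{for all } 0<c<1.
\end{equation}
Let $\mathcal N$ denote the Nevanlinna class and $H^q$ the Hardy space. In Section \ref{sec:area}, we prove \cite[Theorems 1.1 and 1.2]{IN}, which we state together:

\begin{theorem}[Ivrii-Nicolau]
\label{inner}
Let $\mu$ be a singular measure on $\T$ and $0<q<1/2$.

{\em (i)} If $\mu$ is supported on a Beurling-Carleson set, then $S'_\mu \in \mathcal N$.

{\em (ii)} If $S'_\mu \in \mathcal N$, then $(A_0)$ holds. If $S'_\mu \in H^q$, then $(A_q)$ holds.

{\em (iii)} Under $(A_0)$, the measure $\mu$ is concentrated on a countable union of Beurling-Carleson sets. Under $(A_q)$, it is concentrated on a countable union of $(1-q)$-Beurling-Carleson sets.
\end{theorem}

\section{Notes and references}

\subsection{The original proofs}

In \cite{IN}, the first assertion of Theorem \ref{main} is obtained by the method that Ivrii \cite{ivr19} developed for $\Delta u = e^{2u}$. A measure which charges no $\alpha$-Beurling-Carleson set is split into infinitely many pieces following J.~Roberts \cite{roberts}, and the pieces are absorbed one scale at a time by iterating the Dirichlet problem. The existence proof uses sawtooth domains adapted to the measure, the Rodin-Warschawski criterion for angular derivatives and a theorem of Ivrii and U.~Kreitner \cite{IK} on Poisson integrals composed with conformal maps. Both halves draw on a structure theory of deficiency measures and invisible measures. We use none of these results. We do keep one construction: the solution in Lemma \ref{barrier} is the minimal dominating solution of \cite{ivr19, IN}.

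Part (i) of Theorem \ref{inner} is due to M.~Cullen \cite{cullen}. For part (ii), we follow the argument of \cite{IN}, proving along the way the estimates of P.~Ahern and D.~Clark that it relies on (see \cite[Chapter 4]{mashreghi}). These two parts are included for completeness. The simplification is in part (iii), where the classical device of making radial limits uniform on closed sets replaces the corona decomposition.

\subsection{The endpoint exponent}

P.~Fang and Y.~He \cite{FH} recently showed that one cannot take $\beta=\alpha$ in Theorem \ref{main}. Their work is the closest to ours in method. The estimate (\ref{eq:F}) and the finiteness of the energy in Lemma \ref{finite-energy} appear in \cite[Section 5]{FH}. They combine these facts with the Fatou-Na\"im-Doob theorem and Harnack's inequality for $U-u$ to rule out one particular measure, and they quote Theorem \ref{main} from \cite{IN}. What we add is that the energy leads to Theorem \ref{main} itself, with no need for fine potential theory.

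\subsection{Measure data and tracts}

For equations with absorption $\Delta u = g(u)$, it is well known that $\mu$ is attained as boundary data when $(1-|z|)\,g(P_\mu)$ is integrable, where $P_\mu$ is the Poisson integral, and that attainability passes to increasing limits. See the book of M.~Marcus and L.~V\'eron \cite{MV} and the paper of H.~Brezis and A.~Ponce \cite{BP}. Lemma \ref{barrier} adapts this idea to the equation satisfied by $U-u$.

In Lemma \ref{tracts}, we split a subharmonic function according to its tracts, that is, the components of the set where it is positive. This device is familiar from the Denjoy-Carleman-Ahlfors theorem, see \cite{hayman}.

\section{Background in potential theory and PDE}

In this section, we collect the standard facts that we will use. We write $\delta(z) = 1-|z|$ and $\D_r = \{|z|<r\}$. The constants implicit in $\lesssim$ and $\asymp$ may depend on the exponents and on the solution, measure or set at hand, but never on the point or the scale.

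\subsubsection*{Distance integrals}

For a non-empty closed set $E \subset \T$, let $d_E(x) = \dist(x,E)$. Integrating over $E$ and over each complementary arc separately, one sees that
\begin{align}
\label{eq:dist-alpha}
E \text{ is an $\alpha$-Beurling-Carleson set} \ &\Longleftrightarrow \ d_E^{\,\alpha-1} \in L^1(\T), \\
\label{eq:dist-log}
E \text{ is a Beurling-Carleson set} \ &\Longleftrightarrow \ \log^+ (1/d_E) \in L^1(\T).
\end{align}

\subsubsection*{Poisson integrals}

For a measure $\mu$ on the circle, $z \in \D$ and $x \in \T$, set
$$
P_\mu(z) = \frac{1}{2\pi} \int_{\T} \frac{1-|z|^2}{|\zeta-z|^2} \, d\mu(\zeta), \qquad
D_\mu(x) = 2\int_{\T} \frac{d\mu(\zeta)}{|\zeta-x|^2} \in [0,\infty].
$$
For $\zeta \in \T$ and $0 \le r<1$, we have $|x-rx| \le |\zeta-rx|$, and therefore
\begin{equation}
\label{eq:poisson}
|\zeta-x| \le 2|\zeta-rx|, \qquad 2\pi P_\mu(rx) \le 4(1-r) D_\mu(x).
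\end{equation}

\subsubsection*{Subharmonic functions}

Let $M(w,r) = \int_0^{2\pi} w(re^{i\theta})\,d\theta$. The {\em trace} of $w$ is the weak limit of $w(re^{i\theta})\,d\theta$ as $r \to 1$, when there is one. For instance, $P_\mu$ has trace $\mu$. We need three classical facts, see \cite[Chapters 3 and 4]{AG}:

\begin{enumerate}
\item[(S1)] If $w \ge 0$ is continuous and subharmonic in $\D$, then $M(w,r)$ is non-decreasing in $r$. If it is also bounded, then $w$ has a trace $\mu$, of mass $\sup_r M(w,r)$, and $w \le P_\mu$.

\item[(S2)] (Jensen's formula) If $w \in C^2(\D)$, then
$$
M(w,r) = 2\pi w(0) + \int_{\D_r} \Delta w \cdot \log \frac{r}{|z|} \, dA.
$$

\item[(S3)] If $f \in C^1(\D)$ is non-negative and $\int_\D \delta f \, dA<\infty$, then the Green potential
$$
G_f(z) = \frac{1}{2\pi} \int_\D \log \biggl| \frac{1-\overline{\xi} z}{z-\xi} \biggr| \, f(\xi) \, dA(\xi)
$$
is a non-negative $C^2$ function with $\Delta G_f = -f$. Its trace is zero, because $M(G_f,r) = \int_\D f(\xi) \log \frac{1}{\max(r,|\xi|)} \, dA(\xi) \to 0$ by dominated convergence.
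\end{enumerate}

\subsubsection*{Comparison and the Dirichlet problem}

Solutions of (\ref{eq:PDE}) are $C^2$ by elliptic regularity. By a {\em subsolution} we mean a $C^2$ function with $\Delta u \ge u_+^p$, and by a {\em supersolution} one with $\Delta u \le u_+^p$. If $u_1$ is a subsolution and $u_2$ is a supersolution on a disk, then $u_1-u_2$ is subharmonic wherever it is positive. This gives the {\em comparison principle}\/: if $\limsup\,(u_1-u_2) \le 0$ at the boundary, then $u_1 \le u_2$.

We also use that the Dirichlet problem for $\Delta u = u_+^p$ on a disk is solvable for continuous boundary data, and that a locally bounded increasing limit of solutions is a solution. See \cite[Chapters 4 and 12]{GT}.

\subsubsection*{The maximal solution}

By the theory of J.~Keller \cite{keller} and R.~Osserman \cite{osserman}, the largest solution $U$ exists and tends to $+\infty$ at the unit circle. For any $p>1$, with $\alpha = \frac{p-3}{p-1}$,
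\begin{equation}
\label{eq:U}
U \asymp \delta^{\alpha-1}, \qquad U^{p-1} \asymp \delta^{-2} \qquad \text{in } \D.
\end{equation}
To check this, let $k = 1-\alpha = \frac{2}{p-1}$ and $b_R = R^k (R^2-|z|^2)^{-k}$. On $\D_R$, we have $\Delta b_R = 4k(1+k|z|^2/R^2)\,b_R^p$. Hence, $c\,b_R$ is a subsolution and $C\,b_R$ is a supersolution for suitable $c,C>0$ depending only on $p$. By comparison, $U \ge c\,b_R$ for $R>1$ and $U \le C\,b_R$ for $R<1$. Letting $R \to 1$ gives (\ref{eq:U}).

Since $s \le 1-(1-s)^p \le ps$ for $s \in [0,1]$, it follows from (\ref{eq:U}) that for any function $w \ge 0$,
\begin{equation}
\label{eq:F}
F(w) \, := \, U^p - (U-w)_+^p \, \asymp \, \frac{\min(w,U)}{\delta^2}.
\end{equation}
In particular, $\En(w) \asymp \int_\D \delta\, F(w)\,dA$.

\section{Nearly-maximal solutions}
\label{sec:main}

In this section, we prove Theorem \ref{main}. We begin with the energy estimate, which already gives part (ii). The two halves of part (i) are treated in Sections \ref{sec:negative} and \ref{sec:existence}.

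\subsection{Finite energy}

Here and in Section \ref{sec:negative}, $u$ is a nearly-maximal solution with deficiency measure $\mu$, and
$$
v = U-u, \qquad m = \min(v,U).
$$
The function $v$ is non-negative, and it is subharmonic as $\Delta v = F(v)$.

\begin{lemma}
\label{finite-energy}
We have $\En(v)<\infty$ and $\liminf_{r \to 1} M(m,r) = 0$.
\end{lemma}

\begin{proof}
The means $M(v,r)$ are bounded and $\delta(z) \le \log\frac{1}{|z|}$, so letting $r \to 1$ in (S2) gives $\int_\D \delta\, F(v)\,dA<\infty$. By (\ref{eq:F}),
$$
\En(v) = \int_0^1 M(m,r)\, \frac{r\,dr}{1-r} < \infty.
$$
The second claim follows since $\int_0^1 \frac{r\,dr}{1-r}$ diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $1<p \le 3$, then $\alpha \le 0$ and $v \le P_\mu \lesssim 1/\delta \lesssim U$. Thus $v \lesssim m$, and Lemma \ref{finite-energy} gives $\liminf_{r \to 1} M(v,r) = 0$. As $M(v,r)$ is non-decreasing, $v \equiv 0$.
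\end{proof}

\subsection{Where is $u$ negative?}
\label{sec:negative}

From now on, $p>3$, so that $0<\alpha<1$. Let $\{\Omega_j\}$ be the connected components of the open set $\{u<0\}$. There are at most countably many of them. Set
$$
E_j = \overline{\Omega_j} \cap \T.
$$
The first half of Theorem \ref{main}(i) follows from Lemmas \ref{tracts} and \ref{contact} below.

\begin{lemma}
\label{tracts}
The measure $\mu$ is concentrated on $\bigcup E_j$.
\end{lemma}

\begin{proof}
Let $w_j = -u \cdot \chi_{\Omega_j}$, so that
$$
v = m + \sum_j w_j.
$$
By (\ref{eq:PDE}), $u$ is harmonic in $\Omega_j$, and it vanishes on $\partial\Omega_j \cap \D$. Hence, $w_j$ is continuous and subharmonic in $\D$. As $0 \le w_j \le v$, (S1) shows that $w_j$ has a trace $\mu_j$, and $\sum \mu_j \le \mu$. Since $w_j$ vanishes near every point of $\T \setminus E_j$, the measure $\mu_j$ is supported on $E_j$.

By (S1) again, $M(w_j,r) \le \mu_j(\T)$ for every $r$, so
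$$
M(v,r) \le M(m,r) + \sum_j \mu_j(\T).
$$
Letting $r \to 1$ along a sequence on which $M(m,r) \to 0$, we get $\mu(\T) \le \sum \mu_j(\T)$. Therefore, $\mu = \sum \mu_j$.
\end{proof}

On $\{u<0\}$, we have $m = U \asymp \delta^{\alpha-1}$. This estimate persists in a hyperbolic neighbourhood:

\begin{lemma}
\label{harnack}
There is a constant $0<\varepsilon \le 1/4$ such that $m \gtrsim \delta(a)^{\alpha-1}$ on the ball $B(a,\varepsilon\delta(a))$ whenever $u(a)<0$.
\end{lemma}

\begin{proof}
Let $\rho = 2\varepsilon\delta(a)$ and $B = B(a,\rho)$. By (\ref{eq:U}), on $B$ we have $U \asymp U(a)$ and
$$
0 \, \le \, \Delta v \, \le \, U^p \, \le \, K := C\,U(a)/\delta(a)^2,
$$
where $C$ depends only on $p$. Let $h \ge 0$ be the harmonic function in $B$ which agrees with $v$ on $\partial B$. By the maximum principle,
$$
v \, \le \, h \, \le \, v + \frac{K}{4}\bigl(\rho^2-|z-a|^2\bigr) \, \le \, v + C\varepsilon^2 U(a).
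$$
Since $h(a) \ge v(a) > U(a)$, Harnack's inequality gives $h \ge U(a)/3$ on $B(a,\rho/2)$. If we choose $\varepsilon$ with $C\varepsilon^2 \le 1/12$, then $v \ge U(a)/4$ on this ball, and the lemma follows.
\end{proof}

\begin{lemma}
\label{contact}
Every non-empty $E_j$ is an $\alpha$-Beurling-Carleson set.
\end{lemma}

\begin{proof}
Write $E = E_j$ and $s_0 = \frac12 \diam \Omega_j$. Suppose $x \in \T$ and $d_E(x)<s<s_0$. The connected set $\Omega_j$ has points both inside and outside the circle $\partial B(x,s)$, so it meets this circle at some point $a$. As $s \ge \delta(a)$, an arc of $\partial B(x,s)$ of length $2\varepsilon\delta(a)$ lies in $B(a,\varepsilon\delta(a))$. By Lemma \ref{harnack},
$$
\int_{\partial B(x,s) \cap \D} \frac{m(z)}{\delta(z)^\alpha} \, |dz| \, \gtrsim \, 1.
$$
Multiplying by $s^{\alpha-2}$ and integrating over $d_E(x)<s<s_0$, we obtain
\begin{equation}
\label{eq:circles}
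d_E(x)^{\alpha-1} \, \lesssim \, s_0^{\alpha-1} + \int_\D \frac{m(z)}{\delta(z)^\alpha} \cdot \frac{dA(z)}{|z-x|^{2-\alpha}}.
\end{equation}
This inequality is trivially true when $d_E(x) \ge s_0$, so it holds for all $x \in \T$. Since $2-\alpha>1$, we have $\int_{\T} |z-x|^{\alpha-2}\,|dx| \lesssim \delta(z)^{\alpha-1}$. Integrating (\ref{eq:circles}) in $x$ therefore gives
$$
\int_{\T} d_E(x)^{\alpha-1}\,|dx| \, \lesssim \, s_0^{\alpha-1} + \En(v) \, < \, \infty.
$$
By (\ref{eq:dist-alpha}), $E$ has zero length and is an $\alpha$-Beurling-Carleson set.
\end{proof}

\subsection{Existence}
\label{sec:existence}

If $\mu$ is concentrated on a countable union of $\beta$-Beurling-Carleson sets, then $\mu = \sum \nu_k$ where each $\nu_k$ is supported on one of these sets. The following two lemmas therefore complete the proof of Theorem \ref{main}.

\begin{lemma}
\label{beta}
If $\nu$ is supported on a $\beta$-Beurling-Carleson set $E$ with $0<\beta<\alpha$, then $\En(P_\nu)<\infty$.
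\end{lemma}

\begin{proof}
Let $0<s,t<1$. The set $\{x \in \T : d_E(x) \le s\}$ has length
$$
\lesssim \, \sum_J \min(|J|,s) \, \le \, s^{1-\beta} \sum_J |J|^\beta.
$$
On the rest of the circle, (\ref{eq:poisson}) gives
$$
\int_{\{d_E>s\}} P_\nu\bigl((1-t)x\bigr)\,|dx| \, \lesssim \, t \int_E \int_{|x-\zeta|>s} \frac{|dx|}{|x-\zeta|^2}\,d\nu(\zeta) \, \lesssim \, \frac{t}{s}.
$$
Bounding $\min(P_\nu,U)$ by $U$ on the first set and by $P_\nu$ on the second, we get
$$
M\bigl(\min(P_\nu,U),\,1-t\bigr) \, \lesssim \, t^{\alpha-1}s^{1-\beta} + t/s.
$$
For $s = t^{\frac{2-\alpha}{2-\beta}}$, both terms equal $t^{\frac{\alpha-\beta}{2-\beta}}$, which is integrable against $dt/t$ on $(0,1)$.
\end{proof}

\begin{lemma}
\label{barrier}
Suppose $\mu = \sum \nu_k$ is a finite measure and $\En(P_{\nu_k})<\infty$ for every $k$. Then $\mu$ is the deficiency measure of a nearly-maximal solution.
\end{lemma}

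\begin{proof}
{\em Step 1. A solution with deficiency at most $\mu$.} For $0<r<1$, let $u_r$ be the solution on $\D_r$ with boundary values $U-P_\mu$. Since $U-P_\mu$ is a subsolution, the comparison principle gives
$$
U-P_\mu \le u_r \le U \qquad \text{on } \D_r.
$$
In particular, if $r<r'$, then $u_r \le u_{r'}$ on $\partial\D_r$, and hence on $\D_r$. As $r \to 1$, the $u_r$ increase to a solution $u$ on $\D$ with $0 \le U-u \le P_\mu$. Thus $u$ is nearly-maximal, and its deficiency measure $\mu'$ satisfies $\mu' \le \mu$.

\medskip

{\em Step 2. No mass is lost.} Let $\nu = \nu_1+\dots+\nu_n$. As $\min(\,\cdot\,,U)$ is subadditive, $\En(P_\nu)<\infty$. By (\ref{eq:F}), the $C^1$ function $f = F(P_\nu)$ satisfies the hypotheses of (S3). The function
$$
\overline{u} = U - P_\nu + G_f
$$
is a supersolution, because
$$
\Delta \overline{u} \, = \, U^p - f \, = \, (U-P_\nu)_+^p \, \le \, \overline{u}_+^{\,p}.
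$$
Since $\overline{u} \ge U-P_\mu$, the comparison principle gives $u_r \le \overline{u}$ for every $r$. Hence,
$$
U-u \ge P_\nu - G_f.
$$
As $G_f$ has trace zero, $\mu' \ge \nu$. Letting $n \to \infty$, we conclude that $\mu' = \mu$.
\end{proof}

\section{Area conditions}
\label{sec:area}

In this section, we prove Theorem \ref{inner}. We may assume that $\mu \ne 0$. Write $S = S_\mu$ and $L = \log(1/|S|) = 2\pi P_\mu$.

\begin{proof}[Proof of Theorem \ref{inner}]
(i) Suppose $\mu$ is supported on a Beurling-Carleson set $E$. Differentiating $S$ and using (\ref{eq:poisson}), we find that
$$
|S'(rx)| \, \le \, 2\int_E \frac{d\mu(\zeta)}{|\zeta-rx|^2} \, \le \, \frac{8\mu(E)}{d_E(x)^2}, \qquad x \in \T, \quad 0<r<1.
$$
By (\ref{eq:dist-log}), $S' \in \mathcal N$.

\medskip

(ii) Under either hypothesis, for almost every $x \in \T$, $L(rx) \to 0$ and $S'(rx)$ tends to a finite limit $S'(x)$. At such a point, $L(rx) \le \int_r^1 |S'/S|(\rho x)\,d\rho$, so Fatou's lemma gives
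\begin{equation}
\label{eq:AC}
D_\mu(x) \, \le \, \liminf_{r \to 1} \frac{L(rx)}{1-r} \, \le \, |S'(x)|.
\end{equation}
Consequently, $\log^+ D_\mu \in L^1(\T)$ if $S' \in \mathcal N$, and $D_\mu^{\,q} \in L^1(\T)$ if $S' \in H^q$.

If $|S((1-t)x)|<c$, then (\ref{eq:poisson}) shows that $t > \kappa/D_\mu(x)$, where $\kappa = \frac14\log\frac1c$. Over these $t \in (0,1)$, the integral of $dt/t$ is at most $\log^+(D_\mu(x)/\kappa)$, and the integral of $dt/t^{1+q}$ is at most $\frac1q (D_\mu(x)/\kappa)^q$. Integrating in $x$ gives $(A_0)$ and $(A_q)$ respectively.

\medskip

(iii) Assume $(A_q)$, where we now allow $q=0$. Since $\mu$ is singular, for $\mu$-almost every $\zeta$,
$$
L\bigl((1-t)\zeta\bigr) \, \gtrsim \, \frac{\mu(B(\zeta,t))}{t} \, \to \, \infty \qquad \text{as } t \to 0,
$$
see \cite[Theorem 7.15]{rudin}. Hence, $\mu$ is concentrated on the union of the closed sets
$$
E_n = \bigl\{ \zeta \in \T : L((1-t)\zeta) \ge 5 \text{ for all } 0<t<1/n \bigr\}, \qquad n \ge 2.
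$$
Fix a non-empty $E = E_n$. If $x \in \T$ and $d_E(x)<t<1/n$, pick $\zeta \in E$ with $|x-\zeta|<t$. Then $|\xi-(1-t)x| \le 2|\xi-(1-t)\zeta|$ for all $\xi \in \T$, so $L((1-t)x) \ge 5/4$. The area condition with $c = 1/e$ now gives
$$
\int_{\T} \int_{\{d_E(x)<t<1/n\}} \frac{dt}{t^{1+q}} \, |dx| < \infty.
$$
This says that $\log^+(1/d_E)$ is integrable if $q=0$, and that $d_E^{-q}$ is integrable if $q>0$. It remains to apply (\ref{eq:dist-log}) or (\ref{eq:dist-alpha}).
\end{proof}

\begin{remark}
The energy also links the two theorems: if $p>3$ and $S'_\mu \in H^{2/(p+1)}$, then $\mu$ is a deficiency measure for (\ref{eq:PDE}). Indeed, by (\ref{eq:poisson}) and (\ref{eq:U}),
$$
\En(P_\mu) \, \lesssim \, \int_{\T} \int_0^\infty \min\bigl(D_\mu(x),\,t^{\alpha-2}\bigr)\,dt\,|dx| \, \asymp \, \int_{\T} D_\mu(x)^{\frac{1-\alpha}{2-\alpha}}\,|dx|.
$$
As $\frac{1-\alpha}{2-\alpha} = \frac{2}{p+1}$, the last integral is finite by (\ref{eq:AC}), and Lemma \ref{barrier} applies.
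\end{remark}

\begin{thebibliography}{Hay89}

\bibitem[AG01]{AG} D.~H.~Armitage, S.~J.~Gardiner, {\em Classical Potential Theory}\/, Springer Monographs in Mathematics, Springer, 2001.

\bibitem[Beu40]{beurling} A.~Beurling, {\em Ensembles exceptionnels}\/, Acta Math. 72 (1940), 1--13.

\bibitem[BP05]{BP} H.~Brezis, A.~C.~Ponce, {\em Reduced measures on the boundary}\/, J. Funct. Anal. 229 (2005), 95--120.

\bibitem[Car52]{carleson} L.~Carleson, {\em Sets of uniqueness for functions regular in the unit circle}\/, Acta Math. 87 (1952), 325--345.

\bibitem[Cul71]{cullen} M.~Cullen, {\em Derivatives of singular inner functions}\/, Michigan Math. J. 18 (1971), no. 3, 283--287.

\bibitem[FH26]{FH} P.~Fang, Y.~He, {\em Beurling--Carleson endpoint counterexamples: singular inner functions and a semilinear equation}\/, 2026. arXiv:2608.08715.

\bibitem[GT01]{GT} D.~Gilbarg, N.~S.~Trudinger, {\em Elliptic Partial Differential Equations of Second Order}\/, Classics in Mathematics, Springer, 2001.

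\bibitem[Hay89]{hayman} W.~K.~Hayman, {\em Subharmonic Functions, Vol.~2}\/, Academic Press, 1989.

\bibitem[Ivr19]{ivr19} O.~Ivrii, {\em Prescribing inner parts of derivatives of inner functions}\/, J. Anal. Math. 139 (2019), 495--519.

\bibitem[IK22]{IK} O.~Ivrii, U.~Kreitner, {\em Critical values of inner functions}\/, 2022. arXiv:2212.14818.

\bibitem[IN24]{IN} O.~Ivrii, A.~Nicolau, {\em Beurling--Carleson sets, inner functions and a semilinear equation}\/, Anal. PDE 17 (2024), no. 7, 2585--2618. arXiv:2210.01270.

\bibitem[Kel57]{keller} J.~B.~Keller, {\em On solutions of $\Delta u = f(u)$}\/, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem[MV14]{MV} M.~Marcus, L.~V\'eron, {\em Nonlinear Second Order Elliptic Equations Involving Measures}\/, De Gruyter, 2014.

\bibitem[Mas12]{mashreghi} J.~Mashreghi, {\em Derivatives of Inner Functions}\/, Fields Institute Monographs, 2012.

\bibitem[Oss57]{osserman} R.~Osserman, {\em On the inequality $\Delta u \ge f(u)$}\/, Pacific J. Math. 7 (1957), no. 4, 1641--1647.

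\bibitem[Rud87]{rudin} W.~Rudin, {\em Real and Complex Analysis}\/, 3rd ed., McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
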